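\documentclass[aps,pre,secnumarabic,floatfix]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eq}[1]{equation (\ref{#1})}
\newcommand{\av}[1]{\left\langle #1\right\rangle_c}

\begin{document}

\title{Infra-red renormalization of randomly stirred hydrodynamics:\\
the two-loop viscosity in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The renormalization group (RG) analysis of a randomly stirred, incompressible
fluid by Forster, Nelson and Stephen (FNS) gives the viscosity increment to one
loop. In finite dimension $d$, the next order has been available only through
numerical integration. In this paper we calculate it analytically for every
$d>2$. By treating the viscosity as the response of equal-time moments to a
uniform strain, we express the two-loop increment for any isotropic forcing
spectrum through one explicit kernel. Integrating this kernel gives the
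second-order coefficient of the correction-to-scaling exponent in closed form.
It equals $\ln\frac43+\frac7{108}$ for $d=4$ and involves Catalan's constant
for $d=3$. We then obtain the two-loop induced noise, again for any spectrum,
and check the two results against the fluctuation-dissipation relation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Forster, Nelson and Stephen (FNS) \cite{FNS} showed how removing a band of
small scales from a randomly stirred fluid increases its viscosity. Yakhot \&
Orszag (YO) \cite{YO} applied their method to the forcing spectrum
$W_0k^{-y}$. With $\epsilon=4-d+y$, the one-loop increment carries the prefactor
$(d^2-d-\epsilon)/[2d(d+2)]$. Wang \& Wu \cite{WW} and Teodorovich \cite{Teo}
found instead
\begin{equation}
 A=\frac{d-1}{2(d+2)}\ .
\end{equation}
Berera \& Yoffe (BY) \cite{BY} traced the difference to boundary terms, and
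showed that the first form results when all internal lines are confined to the
band. They also re-derived the one-loop induced noise, whose prefactor is
$B=(d^2-2)/[2d(d+2)]$.

At the fixed point the coupling is of order $\epsilon$, so the disputed term is
as small as a two-loop correction and cannot be used without one. BY also
pointed out that the case $y<-2$ raises a question at two loops, which they
left open.

The closest earlier work is that of Adzhemyan, Antonov, Kompaniets and Vasil'ev
(AAKV) \cite{AAKV}. They reduced the eight two-loop self-energy graphs to double
integrals and found the simple pole in $\epsilon$ numerically, for chosen values
of $d$. Its singular behaviour near $d=2$ is treated in \cite{AHKV}, and a
further numerical value for $d=3$ is given in \cite{HZ}. Higher orders have been
reached at $d=\infty$, where the angular integrals become trivial
\cite{A3,A4,A5}. For $d=3$, two loops remains the highest order known \cite{A5}.
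We are not aware of an analytic value of the two-loop coefficient in any finite
dimension.

Here we give that value for all $d>2$. Write the exponent which governs the
approach to the fixed point as
$\omega=\epsilon+\omega_2(d)\,\epsilon^2+\mathcal O(\epsilon^3)$. We obtain
$\omega_2(d)$ in terms of two hypergeometric constants, and in particular
\begin{align}
 \omega_2(3)&=\frac{385}{144}\,\mathcal G+\frac{385}{576}\,\pi\ln(2+\sqrt3)
 -\frac{109}{96}\sqrt3\,\pi+\frac{6539}{4320}=0.54975\ldots\ ,\label{eq:w3}\\
 \omega_2(4)&=\ln\frac43+\frac7{108}=0.35249\ldots\ ,\label{eq:w4}
\end{align}
where $\mathcal G$ is Catalan's constant. The calculation is not restricted to
power laws or to the pole in $\epsilon$. It gives the complete two-loop
viscosity and noise for any isotropic spectrum, so that both results of BY are
carried to the next order.

Section \ref{sec:scope} defines the quantity to be calculated. The viscosity is
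found in Sec.~\ref{sec:calc} and the noise in Sec.~\ref{sec:noise}. We compare
with earlier work in Sec.~\ref{sec:conc} and table \ref{tbl:summary}. The tensor
algebra and the integration are set out in two appendices.

\section{Scope and relevance of approach}\label{sec:scope}

We calculate the large-scale viscosity of a fluid which is stirred only in the
band to be removed. The restriction is placed on the force, as in \cite{AAKV},
and the velocity may respond at any wavenumber. No non-linear term is then
discarded. This differs from the FNS scheme, in which every internal line lies in
the band. The exponent $\omega$ does not depend on such choices \cite{AAV}. All
our statements concern coefficients of the perturbation series in the forcing
strength.

The self-energy is the linear response of the mean non-linear term to a
prescribed mean velocity. If the force is isotropic and white in time, neither a
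uniform translation nor a rigid rotation produces a traceless stress at first
order. The coefficient of $k^2$ in the self-energy is therefore fixed by the
stress in a uniform strain. For a smooth spectrum vanishing near the origin, the
gradient expansion can be taken under the loop integrals. The only singular
point is a vanishing internal wavenumber $k_1$, where our integrand is
$\mathcal O(k_1^{-2})$. This is why we need $d>2$. Sharp bands follow as a
limit, since the final formulae contain no derivative of the spectrum.

The ingredients of the method are classical. The action of the strain is that of
rapid distortion theory \cite{BP}, and the use of the plane of a triad goes back
to Craya \cite{Craya}. The triple moment is the quasi-normal one (see \cite{FF}
for general $d$), which is exact at the order we need. A uniform shear has
recently been used to study the one-loop viscosity in \cite{NM}.

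\section{Calculation}\label{sec:calc}

The velocity obeys
\begin{equation}
 \partial_t\bm u+(\bm u\cdot\nabla)\bm u=-\nabla p+\nu_0\nabla^2\bm u+\bm f\ ,
 \qquad\nabla\cdot\bm u=0\ ,
\end{equation}
with a Gaussian force of zero mean and autocorrelation
\begin{equation}
 \langle f_\alpha(\bm k,t)f_\beta(\bm k',t')\rangle
 =2W(k)P_{\alpha\beta}(\bm k)(2\pi)^d\delta(\bm k+\bm k')\delta(t-t')\ ,
\end{equation}
where $P$ is the transverse projector. We write
$\int_{\bm k}=\int d^dk/(2\pi)^d$ and $n=d-2$, and define
\begin{equation}
 Q=\frac{W}{\nu_0k^2}\ ,\qquad\eta=\frac12\frac{d\ln Q}{d\ln k}\ ,\qquad
 \phi=\frac{\kappa_d\,k^{d-4}W}{\nu_0^3}\ ,
\end{equation}
with $(2\pi)^d\kappa_d$ the area of the unit sphere. If $W=W_0k^{-y}$ in the
band $\Lambda e^{-\ell}<k<\Lambda$, then $\phi=g(\Lambda/k)^\epsilon$ there,
with $g=\kappa_dW_0/(\nu_0^3\Lambda^\epsilon)$. In intermediate steps we set
$\nu_0=1$.

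Add a mean flow $S\bm x$, where $S$ is constant, symmetric and traceless. The
viscosity increment is defined by
$\sigma\equiv\langle\bm u\cdot S\bm u\rangle=-2\Delta\nu\tr S^2$, to lowest
order in $S$. An overbar will denote the sum over an orthonormal basis of the
$(d-1)(d+2)/2$ such matrices. Thus
\begin{equation}\label{eq:bar}
 \overline\sigma=-(d-1)(d+2)\Delta\nu\ ,\qquad
 \overline{\tr(A_1S)\tr(A_2S)}=\tr A_1A_2-\frac1d\tr A_1\tr A_2
\end{equation}
for symmetric matrices $A_1$, $A_2$.

We regard an equal-time moment as a multilinear form in vectors
$\bm e_i\perp\bm k_i$. The strain carries a Fourier mode along
$\dot{\bm k}=-S\bm k$, and changes its amplitude at the rate $-S\bm u$ plus a
multiple of $\bm k$. It therefore conserves $\bm e\cdot\bm u$ if
$\dot{\bm e}=S\bm e$. Its contribution to the rate of change of any moment is
the operator
\begin{equation}\label{eq:S}
 \mathcal S=-\frac{d}{dt}\quad\text{along}\quad
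 \dot{\bm k}_i=-S\bm k_i\ ,\quad\dot{\bm e}_i=S\bm e_i\ .
\end{equation}
All products $\bm k_i\cdot\bm e_j$ are constant along this flow. With
$s=\bm k\cdot S\bm k/k^2$,
\begin{equation}\label{eq:SQ}
 \mathcal S(QP)=2Q\,(\eta sP-PSP)\ .
\end{equation}

For a triad $\bm k_1+\bm k_2+\bm k_3=0$, let $x_i=k_i^2$ and $2Z=x_1+x_2+x_3$.
The vertex is the trilinear form
\begin{equation}
 V_1=(\bm k_1\cdot\bm e_3)(\bm e_1\cdot\bm e_2)
 +(\bm k_1\cdot\bm e_2)(\bm e_1\cdot\bm e_3)\ .
\end{equation}
The forms $V_2$ and $V_3$ follow by cyclic permutation, and $V_1+V_2+V_3=0$.
The non-linear term contributes
$\frac i2\int_{\bm k_2}V_1(\bm e_1,\bm u(\bm k_2),\bm u(\bm k_3))$ to
$\bm e_1\cdot\partial_t\bm u(-\bm k_1)$.

In the steady state the spectral tensor $C$ satisfies
$(2k^2-\mathcal S)C=2WP+\mathcal T$, where $\mathcal T$ is the non-linear
transfer. The fourth cumulant is $\mathcal O(W^3)$, so the third moment is
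$-i(2Z-\mathcal S)^{-1}\sum_{\rm cyc}C_2C_3V_1+\mathcal O(W^3)$. Here a matrix
with subscript $j$ acts on leg $j$. For any even, symmetric, transverse tensor
$\Psi(\bm k)$ it follows that
\begin{equation}\label{eq:transfer}
 \int_{\bm k}\tr\Psi\mathcal T=\int_{\bm k_2}\!\int_{\bm k_3}
 \Big(\sum_i\Psi_iV_i\ ,\ (2Z-\mathcal S)^{-1}C_2C_3V_1\Big)+\mathcal O(W^3)\ ,
\end{equation}
where $(\cdot,\cdot)$ is the contraction over transverse polarizations. The
three cyclic terms contribute equally, which has cancelled the factor $1/3$ from
symmetrizing the first argument.

Without strain, $C=(Q+Q^{(1)})P$ with $Q^{(1)}P=\mathcal T/2k^2$. To first order
in the strain,
\begin{equation}\label{eq:stress}
 \sigma=\int_{\bm k}\tr\Psi\,\mathcal S\big[(Q+Q^{(1)})P\big]
 +\int_{\bm k}\tr\Psi\,\delta\mathcal T+\mathcal O(W^3)\ ,\qquad
 \Psi=\frac{PSP}{2k^2}\ ,
\end{equation}
where $\delta\mathcal T$ is the part of $\mathcal T$ linear in $S$.

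\subsection{The one-loop prefactors}

From \eq{eq:bar}, $\overline{s^2}=(d-1)/d$ and
$\overline{\tr PSPS}=(d-1)(d^2-2)/2d$. The term of \eq{eq:stress} linear in $Q$
then gives
\begin{equation}\label{eq:oneloop}
 \Delta\nu^{(1)}=\int_{\bm k}\frac{Q}{k^2}\,\frac{d^2-2+2\eta}{2d(d+2)}
 =A\int_{\bm k}\frac{Q}{k^2}\ ,
\end{equation}
after a radial integration by parts. The first form is of the type given by
Kraichnan \cite{Kr}. Inside the band $2\eta=-y-2$, and it yields the prefactor
of FNS and YO. The second form includes the jumps of $Q$ at the edges and yields
that of Wang \& Wu. The edge terms are equal and opposite to the boundary
correction found by BY. Since $(d^2-d-\epsilon)/[2d(d+2)]=A\,[1-\epsilon/(d^2-d)]$,
the two one-loop results differ by a constant rescaling of $g$.

\subsection{Analysis of the two-loop integral}

Let $S_j=P_jSP_j$ and $G_j=1/x_j+1/Z$, and introduce
\begin{equation}
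 \Phi=\sum_i\frac{S_iV_i}{2x_i}\ ,\qquad
 \Theta=\frac Z2\,\mathcal S\,\frac{V_1}{Z}
 =-V_1^S-\frac{\sum_is_ix_i}{2Z}\,V_1\ .
\end{equation}
Here $V_1^S$ is $V_1$ with each $\bm e_i\cdot\bm e_j$ replaced by
$\bm e_i\cdot S\bm e_j$, as follows at once from \eq{eq:S}. The strain enters
\eq{eq:transfer} through $\delta C_j=Q_j(\eta_js_jP_j-S_j)/x_j$ and through the
inverse operator. Together these give
\begin{equation}\label{eq:dT}
 \int_{\bm k}\tr\Psi\,\delta\mathcal T=\int_{\bm k_2}\!\int_{\bm k_3}
 \frac{Q_2Q_3}{2Z}\Big(\Phi\ ,\ \sum_{j=2,3}\Big[\eta_js_jG_j-\frac{S_j}{x_j}\Big]V_1
 +\frac\Theta Z\Big)\ .
\end{equation}

All contractions are homogeneous, so we quote them in units where $k_2k_3=1$.
With $\xi=\ln(k_2/k_3)$ and $c=\bm k_2\cdot\bm k_3$, put
\begin{equation}
 \begin{gathered}
 a=x_2=e^{\xi}\ ,\qquad b=x_3=e^{-\xi}\ ,\qquad v=a+b\ ,\qquad D=b-a\ ,\\
 X=x_1=v+2c\ ,\qquad Z=v+c\ ,\qquad w=c^2\ ,\qquad H=1-w\ .
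 \end{gathered}
\end{equation}
We also need $D_1=D$, $D_2=a+2c$, $D_3=-b-2c$, and
\begin{equation}\label{eq:E}
 \begin{gathered}
 E_0=D\Big(\frac1X+2c\Big)\ ,\quad E_1=\frac{HD(1+2cv)}{X}\ ,\quad
 E_2=H\Big(\frac{bD}{X^2}-1-2ca\Big)\ ,\quad E_3=H\Big(\frac{aD}{X^2}+1+2cb\Big)\ ,\\
 M=\frac vX-2\ ,\qquad\Xi=\frac{v+c(v^2-8-2cv)}{X}\ ,\qquad
 L=\frac{n(n+1)}2-\frac nd\ .
 \end{gathered}
\end{equation}
For a scalar function $\psi(k)$, define
\begin{equation}
 \Big(\sum_i\psi_iV_i,V_1\Big)=H\,\mathcal I[\psi]\ ,\quad
 \overline{s_j(\Phi,V_1)}=\frac H2U_j\ ,\quad
 \overline{(\Phi,S_jV_1)}=\frac H2N_j\ ,\quad
 \overline{(\Phi,\Theta)}=\frac H2Y\ .
\end{equation}
Appendix \ref{app:triad} shows that
\begin{align}
 \mathcal I[\psi]&=\frac DX\sum_i\psi_iD_i
 +n\big[a(\psi_1-\psi_2)+b(\psi_1-\psi_3)\big]\ ,\label{eq:I}\\
 U_2&=\frac DX\Big(E_2-\frac{E_0}d\Big)-\frac ndM\ ,\\
 N_1&=\frac DX\Big(\frac{d-1}dE_0-E_1\Big)+LM
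 +\frac n2\Big[\frac{D^2}X\Big(\frac1X+c\Big)+\Xi\Big]\ ,\\
 N_2&=\frac DX\Big(\frac{d-1}dE_0-E_2\Big)+L\Big(\frac aX-1\Big)
 -\frac nd\Big(\frac bX-1\Big)\nonumber\\
 &\qquad+\frac n2\Big[\frac DX(1+2bc-ac)-\frac{2D(a+c)}{X^2}+ac-1\Big]\ ,\\
 Y&=\frac1X\Big[bE_3-aE_2-\frac ndDE_0-\frac D{2Z}\sum_{i=1}^3x_iE_i\Big]
 +\Big(\frac nd-L\Big)M+\frac n2\Big[2-cv-\frac{D^2}{X^2}-\Xi\Big]\ .\label{eq:Y}
\end{align}
The functions $U_3$ and $N_3$ are $U_2$ and $N_2$ with $a$ and $b$ exchanged.

The term of \eq{eq:stress} containing $Q^{(1)}$ contributes
$A\int_{\bm k}Q^{(1)}/k^2$ to $\Delta\nu$, by \eq{eq:oneloop}. It is evaluated
with the isotropic case of \eq{eq:transfer},
\begin{equation}\label{eq:Q1}
 \int_{\bm k}\psi\,Q^{(1)}=\frac1{d-1}\int_{\bm k_2}\!\int_{\bm k_3}
 \frac{Q_2Q_3H}{4Z}\,\mathcal I[\psi/x]\ .
\end{equation}
Every term now has a factor $H$. The angular average of $H$ times a function of
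$c$ is $(d-1)/d$ times $\av{\cdots}$, the normalized average over $-1<c<1$ with
weight $(1-c^2)^{(d-1)/2}$. Adding the two contributions, we obtain
\begin{equation}\label{eq:nu2}
 \frac{\Delta\nu^{(2)}}{\nu_0}=\frac1{4d(d+2)}\iint\frac{dk_2}{k_2}\frac{dk_3}{k_3}\,
 \phi_2\phi_3\av{\frac1Z\Big\{\frac{d-1}2\,\mathcal I[x^{-2}]
 +\sum_{j=2,3}\Big(\frac{N_j}{x_j}-\eta_jG_jU_j\Big)-\frac YZ\Big\}}\ .
\end{equation}

\subsection{The viscosity increment}

We substitute $2\eta\phi=d\phi/d\ln k-n\phi$ and integrate by parts. For any
isotropic spectrum, the result is
\begin{equation}\label{eq:main}
 \frac{\Delta\nu}{\nu_0}=A\int\frac{dk}k\,\phi(k)
 +\iint\frac{dk_2}{k_2}\frac{dk_3}{k_3}\,\phi(k_2)\phi(k_3)\,
 K\Big(\ln\frac{k_2}{k_3}\Big)+\mathcal O(W^3)\ ,
\end{equation}
with the even kernel
\begin{gather}
 K(\xi)=\frac{\av{\mathcal K}+\chi'(\xi)+\chi'(-\xi)}{8d(d+2)}\ ,\qquad
 \chi(\xi)=\av{\frac{G_2U_2}Z}\ ,\label{eq:K}\\
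 Z\mathcal K=(d-1)\,\mathcal I[x^{-2}]
 +\sum_{j=2,3}\Big(nG_jU_j+\frac{2N_j}{x_j}\Big)-\frac{2Y}Z\ .\label{eq:calK}
\end{gather}
The rational function $\mathcal K$ is quadratic in $n$. Its partial fractions
are given in table \ref{tbl:pf}. For the power law in a band, \eq{eq:main}
becomes
\begin{equation}\label{eq:band}
 \frac{\Delta\nu}{\nu_0}=Ag\,\frac{e^{\epsilon\ell}-1}{\epsilon}
 +g^2\int_0^\ell d\xi\,K(\xi)\,
 \frac{e^{\epsilon(2\ell-\xi)}-e^{\epsilon\xi}}{\epsilon}+\mathcal O(g^3)\ ,
\end{equation}
for all $y$, all $\ell>0$ and all $d>2$.

We need the behaviour of $K$ for widely separated wavenumbers. The polynomial
part of $\mathcal K$ in the table has average $-2d(d-1)^2/(d+2)$, since
$\av{w}=1/(d+2)$. As $\xi\to+\infty$, $G_2/Z=\mathcal O(v^{-2})$ and
$U_2=\mathcal O(v)$. As $\xi\to-\infty$,
$G_2U_2/Z=-(2cv+1-6w-n)/d+\mathcal O(1/v)$. Both $\mathcal K$ and $G_2U_2/Z$ are
unchanged when $a$, $b$ and $c$ all change sign, so odd powers of $e^{-|\xi|}$
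vanish on averaging. Hence
\begin{equation}\label{eq:limits}
 \chi(+\infty)=0\ ,\qquad\chi(-\infty)=\frac{d-1}{d+2}\ ,\qquad
 K(\xi)=-A^2+\mathcal O(e^{-2|\xi|})\ .
\end{equation}
Renormalizability requires exactly this limit for $K$. We have not imposed it,
so it checks the algebra for every $d$.

\subsection{The fixed point}

Let $\nu=\nu_0+\Delta\nu$ and $\bar g=ge^{\epsilon\ell}(\nu_0/\nu)^3$.
Differentiating \eq{eq:band} and eliminating $g$ gives
\begin{equation}
 \frac{d\ln\nu}{d\ell}=A\bar g
 +2\bar g^2\int_0^\ell d\xi\,\big[K(\xi)+A^2\big]e^{-\epsilon\xi}
 +\mathcal O(\bar g^3)\ .
\end{equation}
For $\ell\to\infty$ and small $\epsilon$, the flow is therefore
\begin{equation}
 \frac{d\bar g}{d\ell}=\bar g\,\big[\epsilon-3A\bar g-3R_d\,\bar g^2
 +\mathcal O(\epsilon\bar g^2,\bar g^3)\big]\ ,\qquad
 R_d=\int_{-\infty}^{\infty}d\xi\,\big[K(\xi)+A^2\big]\ .
\end{equation}
Its non-trivial fixed point, and the rate at which it is approached, are
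\begin{equation}\label{eq:fp}
 \bar g_*=\frac{\epsilon}{3A}\,(1-\omega_2\epsilon+\cdots)\ ,\qquad
 \omega=\epsilon+\omega_2\epsilon^2+\cdots\ ,\qquad\omega_2=\frac{R_d}{3A^2}\ .
\end{equation}
The integral $R_d$ is evaluated in appendix \ref{app:int}. For every $d>2$,
\begin{equation}\label{eq:closed}
 \boxed{\begin{aligned}
 \omega_2(d)=\frac{d+2}{6d(d-1)^2}\bigg\{&\Big(\frac52+15d-d^2\Big)J_d
 -\Big(\frac32d^2-\frac{21}2d+\frac{81}4+\frac3d-\frac9{d+2}\Big)F_d\\
 &+3d^2-21d+\frac{69}2+\frac1{d-2}+\frac8d-\frac{118}{d+2}+\frac{72}{(d+2)^2}\bigg\}
 \end{aligned}}
\end{equation}
where the braces equal $8d(d+2)R_d$ and, with $(z)_l$ the rising factorial,
\begin{equation}\label{eq:FJ}
 F_d=\sum_{l=0}^\infty\frac{l!\;4^{-l}}{(d/2+1)_l}\ ,\qquad
 J_d=\sum_{l=0}^\infty\frac{l!}{(d/2+1)_l}\,\frac{1-2^{-2l-1}}{2l+1}\ .
\end{equation}
The first is ${}_2F_1(1,1;d/2+1;1/4)$, a type of function familiar from two-loop
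studies of passive scalars \cite{AAH}. In low dimensions,
\begin{equation}\label{eq:special}
 \begin{gathered}
 F_2=4\ln\tfrac43\ ,\qquad J_2=3\ln\tfrac43\ ,\qquad
 F_4=8-24\ln\tfrac43\ ,\qquad J_4=\tfrac23\ ,\\
 F_3=12-2\sqrt3\,\pi\ ,\qquad
 J_3=\mathcal G+\frac32+\frac\pi4\ln(2+\sqrt3)-\frac{\sqrt3}2\,\pi\ .
 \end{gathered}
\end{equation}
These give equations (\ref{eq:w3}) and (\ref{eq:w4}), and also
\begin{equation}\label{eq:near2}
 \omega_2(d)=\frac1{3(d-2)}+\frac{45}2\ln\frac43-\frac{25}4+\mathcal O(d-2)\ .
\end{equation}
The $l$th terms in \eq{eq:FJ} are $\mathcal O(d^{-l})$, so the expansion in
$1/d$ can be read off to any order. It begins
\begin{equation}\label{eq:larged}
 \omega_2(d)=\frac16-\frac1{18d}+\frac{293}{90d^2}+\mathcal O(d^{-3})\ .
\end{equation}

\section{Noise renormalization}\label{sec:noise}

\subsection{The two-loop induced noise}

The induced force is the divergence of the stress. At small $k$ it adds
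$\Delta W\,k^2$ to the forcing spectrum, where
\begin{equation}\label{eq:GK}
 2\Delta W\tr S^2=\int_0^\infty dt\,\langle\hat\sigma(t)\hat\sigma(0)\rangle\ ,
 \qquad\hat\sigma=\int d^dx\ \bm u\cdot S\bm u\ .
\end{equation}
Averages are now taken in the unstrained fluid, per unit volume. Let
$\mathcal L$ be the generator of the dynamics and
$\zeta=(-\mathcal L)^{-1}\hat\sigma$. The right-hand side of \eq{eq:GK} is
$\langle\zeta\hat\sigma\rangle$. Stationarity, in the form
$\langle\mathcal L\zeta^2\rangle=0$, turns it into
$\langle\Gamma(\zeta,\zeta)\rangle$, where
$\Gamma(\zeta,\zeta')=\int_{\bm k}W\,(\delta\zeta/\delta\bm u)^*\cdot(\delta\zeta'/\delta\bm u)$.

Expanding in the vertex, $\zeta=\zeta_2+\zeta_3+\cdots$, with
\begin{equation}
 \zeta_2=\int_{\bm k}\bm u(-\bm k)\cdot\Psi\bm u(\bm k)\ ,\qquad
 \zeta_3=\frac i3\int_{\bm k_2}\!\int_{\bm k_3}
 \frac{\Phi\big(\bm u(\bm k_1),\bm u(\bm k_2),\bm u(\bm k_3)\big)}{2Z}\ .
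\end{equation}
Up to terms of order $W^4$,
\begin{equation}
 \langle\Gamma(\zeta,\zeta)\rangle=2\langle\Gamma(\zeta_2,\zeta)\rangle
 -\langle\Gamma(\zeta_2,\zeta_2)\rangle+\langle\Gamma(\zeta_3,\zeta_3)\rangle\ .
\end{equation}
The operator $2\Gamma(\zeta_2,\cdot)$ generates the drift
$\dot{\bm u}=2Q\,PSP\,\bm u$. The first term is thus the linear response of
$\sigma$ to this drift. It is given by \eq{eq:stress} with $\mathcal S$ replaced
by $2\sum_jQ_jS_j$, summed over the legs of the moment concerned. The part
without $\delta\mathcal T$ is $2\langle\Gamma(\zeta_2,\zeta_2)\rangle$. In
\eq{eq:dT}, the second argument becomes
$\sum_{j=2,3}2Q_jS_jV_1/x_j+\sum_{j=1}^3Q_jS_jV_1/Z$. The other two averages are
\begin{align}
 \langle\Gamma(\zeta_2,\zeta_2)\rangle&=\int_{\bm k}\frac{Q\,(Q+Q^{(1)})}{k^2}\tr PSPS\ ,\\
 \langle\Gamma(\zeta_3,\zeta_3)\rangle&=\frac23\int_{\bm k_2}\!\int_{\bm k_3}
 \frac{Q_1Q_2Q_3}{2Z}(\Phi,\Phi)
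 =\int_{\bm k_2}\!\int_{\bm k_3}\frac{Q_1Q_2Q_3}{2Z}\,\frac{(\Phi,S_1V_1)}{x_1}\ .
\end{align}
Summing over strains and using \eq{eq:Q1}, we find
\begin{equation}\label{eq:noise}
 \begin{split}
 \frac{\Delta W}{\nu_0}=B\int\frac{dk}k\,\phi\,Q
 +\frac1{4d(d+2)}\iint\frac{dk_2}{k_2}\frac{dk_3}{k_3}\,\phi_2\phi_3\,
 \bigg\langle\frac1Z\Big\{&\frac{d^2-2}{2d}\,\mathcal I[Q/x^2]+Q_1G_1N_1\\
 &+\sum_{j=2,3}Q_j\Big(G_j+\frac1{x_j}\Big)N_j\Big\}\bigg\rangle_c+\mathcal O(W^4)\ ,
 \end{split}
\end{equation}
where each $Q_i$ is evaluated at the actual wavenumber $k_i$. The first term is
the result of BY and the second is its two-loop correction.

\subsection{Comparison with the viscosity}

For $y=-2$ the spectrum $Q$ is constant, and the fluctuation-dissipation
relation requires $\Delta W=Q\,\Delta\nu$ \cite{FNS}. As the integrals then need
a cutoff, we compare the two-loop integrands, averaged over permutations of the
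legs. Because $\sum_iV_i=0$, the terms containing $\mathcal I$ and $Y$ drop out,
as do those arising from the $1/Z$ in $G_j$. For the same reason,
\begin{equation}
 \sum_{\rm cyc}\ \sum_{j=2,3}\frac{(\Phi,S_jV_1)}{x_j}
 =-\sum_{\rm cyc}\frac{(\Phi,S_1V_1)}{x_1}=-2(\Phi,\Phi)\ .
\end{equation}
Equations (\ref{eq:nu2}) and (\ref{eq:noise}) therefore reduce to
\begin{equation}
 \Delta\nu^{(2)}=\frac{\Delta W^{(2)}}Q=-\frac{Q^2}{3(d-1)(d+2)}
 \int_{\bm k_2}\!\int_{\bm k_3}\frac{\overline{(\Phi,\Phi)}}Z\ ,
\end{equation}
as required.

The noise also accounts for the pole in \eq{eq:near2}. At small wavenumber,
$Q^{(1)}\to\Delta W/\nu_0$. The term $A\int_{\bm k}Q^{(1)}/k^2$ then contributes
$AB/(d-2)$ to $R_d$ as $d\to2$. Since $A=B=1/8$ there, this agrees with
\eq{eq:closed}.

Finally, consider $y<-2$. The induced noise then exceeds the applied one at the
largest scales, and BY asked what this implies for the viscosity. Its effect is
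included in $K$. Since $\epsilon<0$, the limit $\ell\to\infty$ of \eq{eq:band}
is
\begin{equation}
 \frac{\Delta\nu}{\nu_0}=\frac{Ag}{|\epsilon|}
 +\frac{g^2}{|\epsilon|}\int_0^\infty d\xi\,K(\xi)\,e^{-|\epsilon|\xi}
 +\mathcal O(g^3)\ .
\end{equation}
The integral is finite for $d>2$. At this order, the induced noise gives an
ordinary $\mathcal O(g^2)$ correction to the zero-wavenumber viscosity, and the
one-loop term remains the leading one.

\section{Conclusion}\label{sec:conc}

\begin{table}[h]
\renewcommand\arraystretch{1.6}
\begin{tabular}{l|c|c}
 & Earlier work & This paper\\\hline
 Viscosity of a finite band & one loop \cite{FNS,YO,WW,BY}
 & two loops, \eq{eq:band}\\
 Induced noise, general $d$ and $y$ & one loop \cite{BY}
 & two loops, \eq{eq:noise}\\
 $\omega_2(d)$ & numerical integration \cite{AAKV}
 & closed form, \eq{eq:closed}\\
 $-2\omega_2(3)$ & $-1.10$ \cite{AAKV}, $-1.0994$ \cite{HZ}
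 & $-1.09950\ldots$, \eq{eq:w3}\\
 $\omega_2(d)$ at large $d$ & $\frac16+\mathcal O(1/d)$ \cite{AAKV,A3}
 & all orders in $1/d$
\end{tabular}
\caption{Our results and those they extend. AAKV use $\varepsilon=\epsilon/2$
and write $\omega=2\varepsilon(1-\lambda\varepsilon)$, so their $\lambda$ is
$-2\omega_2$.}
\label{tbl:summary}
\end{table}

We have carried the viscosity and noise renormalization of a randomly stirred
fluid to two loops, for any isotropic spectrum and any $d>2$. The universal part
of the viscosity has been integrated in closed form. Table \ref{tbl:summary}
shows that it agrees with the published numerical values for $d=3$, to within
one unit in their last digit, and with the known limit $d\to\infty$. Three
consequences may be noted.

\begin{itemize}
\item FNS model B has $y=0$ and $\epsilon=4-d$. Its correction exponent is
$\omega=\epsilon+(\ln\frac43+\frac7{108})\epsilon^2+\mathcal O(\epsilon^3)$.

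\item The $\epsilon$ in the one-loop prefactor can be absorbed into the
coupling, and so has no effect on $\omega$. In three dimensions it moves the
fixed point by a relative amount $\epsilon/6$. The two-loop term moves it by
$-0.55\,\epsilon$, which is larger and of the opposite sign.

\item The coefficient $\omega_2$ is not monotonic in $d$. It exceeds $1/6$ in
low dimensions but, by \eq{eq:larged}, approaches $1/6$ from below. The first
$1/d$ correction is small and has the wrong sign to describe $d=3$. This calls
for care in applying large-$d$ results to real fluids.
\end{itemize}

We have not gone beyond two loops, and our results do not justify setting
$\epsilon=4$ to describe the inertial range. At that value, the second term of
$\omega$ in three dimensions is more than twice the first. Whether the
obstruction conjectured at $d=\infty$ in \cite{A5} is present in finite
dimension remains open.

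\appendix

\section{Contractions on a triad}\label{app:triad}

Let $\bm t_i$ be the unit vector in the plane of the triad and perpendicular to
$\bm k_i$, oriented so that
$\bm k_{i+1}\cdot\bm t_i=-\bm k_{i+2}\cdot\bm t_i=\sqrt H/k_i$. Indices are
cyclic. The other $n$ polarizations of each leg are normal to the plane. If
$\bm m$ and $\bm m'$ are normal vectors, the only non-zero components of $V_1$
are
\begin{equation}
 V_1(\bm t_1,\bm t_2,\bm t_3)=\rho D_1\ ,\qquad
 V_1(\bm m,\bm m',\bm t_3)=\frac{\sqrt H}{k_3}\,\bm m\cdot\bm m'\ ,\qquad
 V_1(\bm m,\bm t_2,\bm m')=-\frac{\sqrt H}{k_2}\,\bm m\cdot\bm m'\ ,
\end{equation}
with $\rho^2=H/X$ and $D_i=x_{i+2}-x_{i+1}$. These and their cyclic images give
\eq{eq:I}.

The form $\Phi$ has no component with three normal legs. Each of the other
contractions is thus a sum of three parts, which are displayed in the following
order in the main text.

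\emph{No normal leg.} Let $r_i=\bm t_i\cdot S\bm t_i$ and
$\varphi=\sum_ir_iD_i/x_i$. The components are
\begin{equation}
 \Phi=\tfrac12\rho\varphi\ ,\qquad S_jV_1=\rho Dr_j\ ,\qquad
 \Theta=-\rho\Big[br_3-ar_2+\frac D{2Z}\sum_is_ix_i\Big]\ .
\end{equation}
The squared sine of the angle between two different legs is $H/(x_ix_j)$.
Equation (\ref{eq:bar}) then gives
\begin{equation}
 \overline{\varphi r_j}=\frac{d-1}dE_0-E_j\ ,\qquad
 \overline{\varphi s_j}=E_j-\frac{E_0}d\ ,\qquad
 E_0=\sum_i\frac{D_i}{x_i}\ ,\qquad
 E_j=\frac H{x_j}\sum_{i\ne j}\frac{D_i}{x_i^2}\ .
\end{equation}
These sums are the expressions in \eq{eq:E}.

\emph{Two normal legs.} Let $S_\perp$ be the normal block of $S$. When leg 3
lies in the plane, the components are matrices in the normal space:
\begin{equation}
 V_1=\sqrt{\frac Hb}\;\bm 1\ ,\qquad
 \Phi=\frac12\sqrt{\frac Hb}\Big(\frac1X-\frac1a\Big)S_\perp\ ,\qquad
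 \Theta=-\Big(S_\perp+\frac{\sum_is_ix_i}{2Z}\Big)V_1\ .
\end{equation}
The operators $S_1$ and $S_2$ multiply $V_1$ by $S_\perp$, and $S_3$ multiplies
it by $r_3$. By \eq{eq:bar}, $\overline{\tr S_\perp^2}=L$ and
$\overline{r_j\tr S_\perp}=\overline{s_j\tr S_\perp}=-n/d$. The case with leg 2
in the plane follows by exchanging legs 2 and 3. When leg 1 is in the plane,
$V_1$, $S_jV_1$ and $\Theta$ all vanish.

\emph{One normal leg.} These components are linear in $\bm m\cdot S\bm t_i$.
Summing over an orthonormal set of normal vectors,
\begin{equation}
 \sum_{\bm m}\overline{(\bm m\cdot S\bm t_i)(\bm m\cdot S\bm t_j)}
 =\frac n2\,\frac{\bm k_i\cdot\bm k_j}{k_ik_j}\ .
\end{equation}
We may therefore replace $\bm m\cdot S\bm t_i$ by $\bm k_i/k_i$, take scalar
products, and multiply by $n/2$. Remove a factor $\sqrt H/(k_{i+1}k_{i+2})$ from
the component whose normal leg is $i$. For $i=1,2,3$, what remains is
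\begin{equation}
 \begin{gathered}
 2\Phi:\ \ \bm p_i=\frac{D_i\bm k_i}{x_i^2}-\frac{\bm k_{i+1}}{x_{i+1}}
 +\frac{\bm k_{i+2}}{x_{i+2}}\ ,\qquad
 \Theta:\ \ (\bm k_3-\bm k_2,\ -\bm k_1,\ \bm k_1)\ ,\\
 S_1V_1:\ \ (D\bm k_1/X,\ \bm k_1,\ -\bm k_1)\ ,\qquad
 S_2V_1:\ \ (\bm k_2,\ D\bm k_2/a,\ 0)\ .
 \end{gathered}
\end{equation}
The three components enter a contraction with weights $H$, $Ha/X$ and $Hb/X$.
The form $V_1$ has no such component, so $U_j$ receives nothing. The scalar
products required are
\begin{equation}
 \begin{gathered}
 \bm p_1\cdot\bm k_1=D\Big(\frac1X+c\Big)\ ,\qquad
 \bm p_1\cdot\bm k_2=ac-1-\frac{D(a+c)}{X^2}\ ,\qquad
 \bm p_1\cdot(\bm k_3-\bm k_2)=2-cv-\frac{D^2}{X^2}\ ,\\
 \bm p_2\cdot\bm k_2=1+2bc-ac-\frac{a+c}X\ ,\qquad
 (a\bm p_2-b\bm p_3)\cdot\bm k_1=X\,\Xi\ .
 \end{gathered}
\end{equation}
This completes the derivation of equations (\ref{eq:I})--(\ref{eq:Y}).

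\section{Evaluation of the two-loop integral}\label{app:int}

Insert equations (\ref{eq:I})--(\ref{eq:Y}) into \eq{eq:calK} and use $ab=1$.
All terms in $1/d$ cancel. We are left with
$\mathcal K=\mathcal K_0+n\mathcal K_1+n^2\mathcal K_2$, where $D^2=v^2-4$ and
\begin{align}
 Z\mathcal K_0={}&\frac{D^2}X\Big[\frac1{X^2}+\frac vX+1+4cv
 -2H\Big(\frac{v^2-2}{X^2}-1\Big)\Big]-\frac{2H[v+2c(v^2-2)]}{XZ}
 +\frac{2HD^2}{XZ^2}\Big(1+2cv+\frac1{X^2}\Big)\ ,\nonumber\\
 Z\mathcal K_1={}&\frac{D^2}{X^3}+\frac{v-2cD^2}{X^2}
 +\frac{2D^2(1+2cv)+2-v^2}X-v+2c+\frac{HD^2}X\Big(\frac{v^2-2}{X^2}-1\Big)\nonumber\\
 &+\frac1Z\Big[\frac{D^2}{X^2}+cv+\frac{c(v^2-8-2cv)}X
 +\frac{HD^2}X\Big(\frac v{X^2}+2c\Big)\Big]\ ,\nonumber\\
 Z\mathcal K_2={}&\frac v{X^2}+\frac2X-2v+\frac MZ\ .
\end{align}
Table \ref{tbl:pf} gives the partial fractions in $v$ at fixed $c$.

\begin{table}[h]
\renewcommand\arraystretch{1.5}
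\begin{tabular}{c|c|c|c}
 & $\mathcal K_0$ & $\mathcal K_1$ & $\mathcal K_2$\\\hline
 polynomial & $4cv+2-12w$ & $4cv-12w$ & $-2$\\
 $1/X$ & $(48-46w-31w^2+16w^3+8w^4)/c^5$ & $(4-26w-12w^2+28w^3)/c^3$ & $-3/c$\\
 $1/X^2$ & $(24-20w-8w^2-24w^3+32w^4)/w^2$ & $(4-10w+28w^2-16w^3)/w$ & $2$\\
 $1/X^3$ & $4H(2+3w-12w^2+8w^3)/c^3$ & $4H(1+4w-4w^2)/c$ & $0$\\
 $1/Z$ & $(-48+46w+31w^2-32w^3+12w^4)/c^5$ & $(-4+26w-6w^2+2w^3)/c^3$ & $(3+2w)/c$\\
 $1/Z^2$ & $2H(12-w-14w^2+6w^3)/w^2$ & $(w-4)(5-2w)$ & $-3$\\
 $1/Z^3$ & $2H^2(w-4)(1+2w)/c^3$ & $0$ & $0$
\end{tabular}
\caption{The polynomial part of $\mathcal K$ and the coefficients of its poles.}
\label{tbl:pf}
\end{table}

The average of the polynomial part cancels the $A^2$ in $R_d$. The pole terms
are absolutely integrable in their sum for $d>2$, so we may integrate over $\xi$
first. We use
\begin{equation}
 j(t)=\int_{-\infty}^\infty\frac{d\xi}{v+2t}=\frac{\arccos t}{\sqrt{1-t^2}}\ ,
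 \qquad(1-t^2)j'=tj-1\ ,
\end{equation}
with $t=c$ for $X$ and $t=c/2$ for $Z$. Double and triple poles give $-j'/2$ and
$j''/8$. After the derivatives are eliminated, the coefficient of $j$ is odd in
$c$. Only the odd part of $j$ survives the average. This is $-t\,h(t^2)$, where
\begin{equation}
 h(w)=\frac{\arcsin\sqrt w}{\sqrt{w(1-w)}}=\sum_{l\ge0}\frac{l!\,w^l}{(3/2)_l}\ .
\end{equation}
Equation (\ref{eq:limits}) supplies the integral of the $\chi'$ terms. Writing
$\tilde h=h(w/4)$, we obtain
\begin{equation}\label{eq:Rint}
 8d(d+2)R_d=\av{\alpha h+\beta\tilde h+\gamma
 +(n+1)\Big(n+\frac12\Big)\frac{1+wh}{1-w}
 -\Big(\frac{3n^2}2+\frac98\Big)\frac{4+w\tilde h}{4-w}}-\frac{2(d-1)}{d+2}\ ,
\end{equation}
with
\begin{align}
 \alpha&=-\frac{48}{w^2}+\frac{57-4n}w+\frac{57+55n+6n^2}2+(4n-20)w-(24n+16)w^2\ ,\nonumber\\
 \beta&=\frac{24}{w^2}+\frac{4n-39}{2w}-\frac{141+104n+12n^2}8
 +\frac{22+n-2n^2}2\,w-2w^2\ ,\nonumber\\
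 \gamma&=\frac{24}{w^2}+\frac{4n-19}{2w}-24-16n+(8+6n)w\ .
\end{align}
The poles at $w=0$ cancel in the sum. We may therefore multiply by a power of
$w$, average term by term, and continue that power analytically to zero. This
gives $m_r=\av{w^r}=(1/2)_r/(d/2+1)_r$ for negative integers $r$ as well. In
particular, $m_{-1}=-d$ and $m_{-2}=dn/3$.

Let $\mu_r=\av{w^rh}$ and $\tilde\mu_r=\av{w^r\tilde h}$. We use the identity
\begin{equation}\label{eq:ode}
 \frac d{dc}\big[c\,h(zw)\big]=\frac{1+zw\,h(zw)}{1-zw}
 =\sum_{l\ge0}\frac{l!\,(zw)^l}{(1/2)_l}\ .
\end{equation}
Averaging the series, and using Gauss's sum for the first result,
\begin{equation}
 \av{\frac{1+wh}{1-w}}=\frac d{d-2}\ ,\qquad
 \av{\frac{4+w\tilde h}{4-w}}=F_d\ ,\qquad
 \mu_0-\frac{\tilde\mu_0}2=J_d\ ,\qquad\tilde\mu_1=\frac{4-3F_d}d\ .
\end{equation}
Integration by parts gives $\av{(1-w)q'-(d+1)cq}=0$ for a function $q(c)$. We
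choose $q=cw^rh$ and $q=(4-w)cw^r\tilde h$, and use \eq{eq:ode}, to find
\begin{gather}
 (2r+d)\mu_{r+1}=2r\mu_r+m_r\ ,\\
 8r\tilde\mu_r-(10r+4d+5)\tilde\mu_{r+1}+(2r+d+2)\tilde\mu_{r+2}=4(m_{r+1}-m_r)\ .
\end{gather}
The remaining moments follow:
\begin{equation}
 \begin{gathered}
 \mu_1=\frac1d\ ,\qquad\mu_2=\frac{3d+4}{d(d+2)^2}\ ,\qquad
 \mu_{-1}=-\frac{n\mu_0+d}2\ ,\qquad\mu_{-2}=\frac{dn}{12}-\frac{d-4}4\,\mu_{-1}\ ,\\
 \tilde\mu_2=\frac{4d+5}{d+2}\,\tilde\mu_1-\frac{4(d+1)}{(d+2)^2}\ ,\qquad
 \tilde\mu_{-1}=-\frac{(4d-5)\tilde\mu_0+3F_d+4d}8\ ,\\
 \tilde\mu_{-2}=\frac{n\tilde\mu_0-(4d-15)\tilde\mu_{-1}}{16}+\frac{d(d+1)}{12}\ .
 \end{gathered}
\end{equation}
Hence
\begin{align}
 \av{\alpha h}={}&\Big(\frac52+15d-d^2\Big)\mu_0-8d^2-\frac d2+4+\frac4d
 -\frac{104}{d+2}+\frac{80}{(d+2)^2}\ ,\nonumber\\
 \av{\beta\tilde h}={}&-\frac12\Big(\frac52+15d-d^2\Big)\tilde\mu_0
 +\Big(\frac{9d}2-\frac{105}8-\frac3d+\frac9{d+2}\Big)F_d\nonumber\\
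 &+4d^2-\frac{3d}2+18+\frac4d-\frac4{d+2}-\frac8{(d+2)^2}\ ,\nonumber\\
 \av{\gamma}={}&6d^2-\frac{37d}2+14-\frac{16}{d+2}\ .
\end{align}
Substitution in \eq{eq:Rint} gives \eq{eq:closed}.

It remains to derive \eq{eq:special}. For $d=2$ and $d=4$, the factor
$l!/(d/2+1)_l$ is $1/(l+1)$ and $2/[(l+1)(l+2)]$ respectively, and the series
are summed by partial fractions in $l$. For $d=3$ the weight is
$\frac34(1-c^2)$. We put $c=\sin\vartheta$ in $\mu_0$, and $c=2\sin\vartheta$ in
$\tilde\mu_0$ and $\tilde\mu_1$. The standard integrals
\begin{equation}
 \int_0^{\pi/2}\frac{\vartheta\,d\vartheta}{\sin\vartheta}=2\mathcal G\ ,\qquad
 \int_0^{\pi/6}\frac{\vartheta\,d\vartheta}{\sin\vartheta}
 =\frac43\,\mathcal G-\frac\pi6\ln(2+\sqrt3)
\end{equation}
then give
\begin{equation}
 \mu_0=3\mathcal G-\frac32\ ,\qquad
 \tilde\mu_0=4\mathcal G-\frac\pi2\ln(2+\sqrt3)-6+\sqrt3\,\pi\ ,\qquad
 \tilde\mu_1=2\sqrt3\,\pi-\frac{32}3\ ,
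\end{equation}
from which $J_3$ and $F_3$ follow.

\end{document}
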